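\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\fB{\mathfrak{B}}
\def\fP{\mathfrak{P}}
\def\fS{\mathfrak{S}}
\def\fT{\mathfrak{T}}
\def\fY{\mathfrak{Y}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
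\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Stable bundles, threefolds and irreducible components]{Stable bundles, threefolds and irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary polarised smooth complex projective threefold, we count irreducible components of the moduli spaces of slope stable rank two bundles. Fix any determinant, any algebraic curve class $\gamma$ and any ample divisor $H$. We show that for all large $t$, the moduli space with second Chern class $\gamma+tH^2$ is either empty for a parity reason, or has at least $\exp(\kappa t^{1/4})$ irreducible components, where $\kappa>0$. Unboundedness was known from work of Ein on $\P^3$, and from work of Ballico and Mir\'o-Roig when the determinant is proportional to the polarisation. The proof uses a transformation which makes any rank two bundle stable without changing the singularity of its deformation space. As a further application, we obtain many generically smooth components.
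\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective surface, the moduli space of stable bundles of given rank and determinant becomes irreducible once the second Chern class is large. This was proved by Gieseker and Li in rank two \cite{GL}, and by O'Grady in any rank \cite{OG}. No such asymptotic picture is available in higher dimension, see the discussion in \cite{CMR}. Ein showed that on $\P^3$ the number of irreducible components of the rank two moduli spaces is unbounded \cite{Ein}. Ballico and Mir\'o-Roig extended his theorem to an arbitrary threefold, assuming that the determinant is numerically proportional to the polarisation \cite{BMR}. Their statement concerns the bundles whose second Chern class has a given degree $d$, and asserts that the upper limit of the number of components, as $d\to\infty$, is infinite. This leaves open the case of a general determinant. It also leaves open whether reducibility is confined to special Chern classes, or is the rule. In this paper we settle both questions.

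Let $X$ be a smooth complex projective threefold, $L$ an ample divisor and $\Lambda$ a line bundle on $X$. A rank two bundle $E$ with $\det E\cong\Lambda$ is {\it $L$-stable} if $F\cdot L^2<\frac12\Lambda\cdot L^2$ for every invertible subsheaf $F\subseteq E$. For $\gamma\in H^4(X,\Z)$, we denote by $M_L(\Lambda,\gamma)$ the moduli scheme of $L$-stable rank two bundles with determinant $\Lambda$ and second Chern class $\gamma$. We say that $\gamma$ is {\it algebraic} if it is an integral combination of classes of curves, and {\it admissible} if moreover $(K_X+\Lambda)\cdot\gamma$ is even. The second Chern class of a rank two bundle with determinant $\Lambda$ is always admissible (Lemma \ref{lem:parity}). Our main result is the following:

\begin{theorem}\label{theo:main}
Let $L$ and $H$ be ample divisors and $\Lambda$ a line bundle on a smooth complex projective threefold $X$. Let $\gamma\in H^4(X,\Z)$ be algebraic. Then there are $\kappa>0$ and $t_0$ such that for every integer $t\geq t_0$:
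\begin{itemize}
\item[(i)] if $\gamma+tH^2$ is not admissible, $M_L(\Lambda,\gamma+tH^2)$ is empty;
\item[(ii)] otherwise, $M_L(\Lambda,\gamma+tH^2)$ has at least $\exp(\kappa t^{1/4})$ irreducible components.
\end{itemize}
\end{theorem}

No relation between $\Lambda$, $L$ and $H$ is assumed. In the setting of \cite{BMR}, we can therefore drop the proportionality hypothesis, and replace the upper limit by a lower bound that holds in all large degrees:

\begin{cor}\label{cor:degree}
For any $X$, $L$ and $\Lambda$, there is $\kappa>0$ with the following property. For all large $d$, the moduli scheme of $L$-stable rank two bundles with determinant $\Lambda$ and $c_2\cdot L=d$ has at least $\exp(\kappa d^{1/4})$ irreducible components, unless no admissible class has degree $d$.
\end{cor}

We do not know whether the components in Theorem \ref{theo:main} are reduced. A simpler use of the same method produces fewer components, which are known to be reduced:

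\begin{theorem}\label{theo:smooth}
For any $X$, $L$, $H$ and $\Lambda$, there is $\kappa>0$ such that for all large $t$, the scheme $M_L(\Lambda,2tH^2)$ has at least $\kappa\sqrt t$ generically smooth irreducible components.
\end{theorem}

Both theorems rest on a transformation $E\mapsto E'$ of rank two bundles, which is an isomorphism away from a surface. It depends on two integers $p\ll q$, which are large compared with the regularity of $E$. In that range, the terms of highest order in $p$ and $q$ decide the slope inequalities for $E'$, and force stability. Moreover $E'$ remembers $E$, and every small deformation of $E'$ comes from a deformation of $E$ and of the auxiliary choices. We may then look for components among very unstable bundles, where they are much easier to tell apart. The same properties give the next statement, in which singularity types are taken up to smooth morphisms, as in \cite{Vak}.

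\begin{prop}\label{prop:singularities}
Let $E$ be any rank two bundle on $X$ with determinant $\Lambda$. Then the singularity type of its versal deformation space with fixed determinant occurs on some $M_L(\Lambda,\gamma)$.
\end{prop}

\begin{rem}
The bundle $E'$ is the cohomology of a self-dual monad whose outer terms are line bundles. When $X=\P^3$ and $E$ is split, it is one of the generalized null correlation bundles of \cite{Ein}. Monads of this shape on $\P^3$, with a symplectic middle term that does not split, are used in \cite{TTV} to construct further components. Our unstable bundles come from the double structures of Ferrand \cite{Fer} and the triple structures of B\u{a}nic\u{a} and Forster \cite{BF}. The use of multiple curves to realise prescribed Chern classes on threefolds goes back to B\u{a}nic\u{a} and Putinar \cite{BP}. What we add is the control of deformations and stability under the transformation, for an arbitrary $E$, and a way to separate components of the stack of unstable bundles.
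\end{rem}

\begin{rem}
Ballico proved an unboundedness result in dimension at least five, on a suitable birational model of a given regular variety \cite{Bal}. Coskun, Huizenga and Kopper found surfaces with arbitrarily many {\it connected} components in their moduli spaces \cite{CHK}. We make no claim about connected components, and we do not expect the exponent $1/4$ to be optimal.
\end{rem}

\subsection*{Organisation and conventions}
We write $G(j)=G\otimes\cO_X(jH)$. Line bundles are written additively in intersection products and in equivalences, and $P\equiv P'$ means that $P\otimes P'^{-1}\in\Pic^0(X)$. Section \ref{sec:background} collects the facts we need on deformations and vanishing. In Section \ref{sec:transformation} we study the transformation and prove Proposition \ref{prop:singularities} and Theorem \ref{theo:smooth}. Section \ref{sec:main} contains the proofs of Theorem \ref{theo:main} and Corollary \ref{cor:degree}, followed by examples.

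\section{Background}\label{sec:background}

From now on $X$, $L$, $H$ and $\Lambda$ are fixed.

\subsection{Stacks of bundles}
We consider four stacks, all algebraic and locally of finite type over $\C$:
\begin{itemize}
\item $\fB$ parametrises rank two bundles $E$ with an isomorphism $\det E\cong\Lambda$;
\item $\fP$ parametrises line bundles, and is smooth;
\item $\fS$ parametrises rank four bundles $B$ with a nondegenerate alternating form $\omega:\wedge^2B\to\Lambda$;
\item $\fT$ parametrises objects $B$ of $\fS$ together with a line subbundle $N\subseteq B$.
\end{itemize}
Two $\C$-points of $\fB$ are isomorphic as soon as the underlying bundles are. The open substack of $L$-stable bundles with $c_2=\gamma$ is a $\mu_2$-gerbe over $M_L(\Lambda,\gamma)$, so the two have the same open subsets and the same singularity types.

There are morphisms
$$
\begin{array}{lll}
\Sigma:\fB\times\fP\to\fS, &\quad& (E,A)\mapsto E\oplus A\oplus (A^{-1}\otimes\Lambda),\\[2pt]
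\varrho:\fT\to\fB, && (B,N)\mapsto N^\perp/N,
\end{array}
$$
where the form on the direct sum is $\omega\big((e,u,v),(e',u',v')\big)=e\wedge e'+uv'-vu'$.

\begin{lem}\label{lem:smooth}
The following hold.
\begin{enumerate}
\item $\Sigma$ is smooth at $(E,A)$ if $H^1$ vanishes for each of the bundles $E\otimes A\otimes\Lambda^{-1}$, $E\otimes A^{-1}$, $A^{2}\otimes\Lambda^{-1}$ and $A^{-2}\otimes\Lambda$.
\item $\varrho$ is smooth at $(B,N)$ if $H^2(B\otimes N\otimes\Lambda^{-1})=0$.
\item $\fB$ is smooth at $F\oplus(F^{-1}\otimes\Lambda)$ if $H^1(F^{2}\otimes\Lambda^{-1})=H^1(F^{-2}\otimes\Lambda)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Objects of these stacks are locally trivial on $X$. Consider a small extension of Artin algebras with kernel $I$, and let $\fa$ be the sheaf of infinitesimal automorphisms of the central object. The obstruction to lifting a deformation lies in $H^2(\fa)\otimes I$, and when it vanishes the lifts form a torsor under $H^1(\fa)\otimes I$. These constructions are functorial. So a morphism inducing $\fa\to\fb$ on such sheaves is smooth if $H^2(\fa)\to H^2(\fb)$ is injective and $H^1(\fa)\to H^1(\fb)$ is surjective. Indeed, the first condition gives a lift, and the second lets us correct it so that it has a prescribed image.

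For $\Sigma$, we have $\fa=(S^2E\otimes\Lambda^{-1})\oplus\cO_X$ and $\fb=S^2B\otimes\Lambda^{-1}$. The sheaf $\fb$ is the direct sum of $\fa$ and of the four bundles in (1), which proves (1). The same argument shows that $\fP\to\fB$, $F\mapsto F\oplus(F^{-1}\otimes\Lambda)$, is smooth at $F$ under the hypothesis of (3). As $\fP$ is smooth, (3) follows.

For $\varrho$, the sheaf $\fa\subseteq S^2B\otimes\Lambda^{-1}$ is the stabiliser of $N$, and $\fb=S^2(N^\perp/N)\otimes\Lambda^{-1}$. Take a local symplectic frame $n,e_1,e_2,n'$ in which $n$ spans $N$ and $n,e_1,e_2$ span $N^\perp$. Then $\fa$ is spanned by $n^2$, $ne_1$, $ne_2$, $nn'$ and the $e_ie_j$. Hence we have an exact sequence
$$
0\to B\otimes N\otimes\Lambda^{-1}\to\fa\to\fb\to0,
$$
and (2) follows from its cohomology sequence.
\end{proof}

\subsection{Uniform vanishing}
We use a variant of Castelnuovo--Mumford regularity that is insensitive to $\Pic^0(X)$.

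\begin{defn}
Let $m\geq1$ be real. A vector bundle $G$ is {\it $m$-acyclic} if $H^i(G(j)\otimes\alpha)=0$ for all $i>0$, all integers $j\geq m$ and all $\alpha\in\Pic^0(X)$. We denote by $\fB^m\subseteq\fB$ the locus of $m$-acyclic bundles.
\end{defn}

By Serre vanishing on $X\times\Pic^0(X)$, every bundle is $m$-acyclic for some $m$. In a family over a base of finite type, only finitely many $j$ need to be tested. Since $\Pic^0(X)$ is proper, semicontinuity shows that $\fB^m$ is open.

\begin{lem}\label{lem:acyclic}
There is an integer $m_0$ such that $\cO_X$ is $m_0$-acyclic and the following holds. Let $G$ be either $\cO_X$ or a point of $\fB$, and assume that it is $m$-acyclic. Let $P\equiv a\Lambda$ with $|a|\leq5$, and let $j\geq m+m_0$. Then:
\begin{enumerate}
\item $G\otimes P(j)$ is globally generated and has no higher cohomology;
\item $H^i(G\otimes P(-j))=0$ for $i\leq2$.
\end{enumerate}
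\end{lem}

\begin{proof}
Let $Q$ be one of the finitely many line bundles $\Lambda^a$ and $K_X\otimes\Lambda^a$ with $|a|\leq6$. Choose an exact sequence $F_2\to F_1\to F_0\to Q\to0$ in which each $F_l$ is a sum of line bundles $\cO_X(-k)$ with $k\leq k_0$. As $\dim X=3$, the group $H^i(G\otimes Q(j)\otimes\alpha)$, with $i>0$, vanishes if $H^{i+l}(G\otimes F_l(j)\otimes\alpha)$ vanishes for $l=0,1,2$. So $G\otimes Q$ is $(m+k_0)$-acyclic. Global generation follows from the Castelnuovo--Mumford lemma, applied to a very ample multiple of $H$. Statement (2) follows from Serre duality, because $E^\vee\cong E\otimes\Lambda^{-1}$ for $E\in\fB$.
\end{proof}

In particular, if $E\in\fB^m$ and $m'=\lceil m\rceil+m_0$, then $E$ embeds in a sum of copies of $\cO_X(m')$. Hence
\begin{equation}\label{eq:effective}
m'H-F\ \text{ is linearly equivalent to an effective divisor}
\end{equation}
for every invertible subsheaf $F\subseteq E$.

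\subsection{Bundles and curves}
We will use two classical results. The first is Bogomolov's inequality \cite[Theorem 7.3.1]{HL}: an $H$-semistable rank two bundle satisfies $(4c_2-c_1^2)\cdot H\geq0$. The second is the Hartshorne--Serre correspondence.

\begin{theorem}[{\cite[Theorem 1.1]{Arr}}]\label{theo:serre}
Let $Z\subseteq X$ be a local complete intersection curve and $G$ a line bundle on $X$, with $\det\cN_Z\cong G_{|Z}$ and $H^2(G^{-1})=0$. Then there is a rank two bundle with determinant $G$ and a section whose zero scheme is $Z$.
\end{theorem}

\begin{lem}\label{lem:parity}
For $E\in\fB$, the class $c_2(E)$ is admissible.
\end{lem}

\begin{proof}
For $k$ even and large, a general section of $E(k)$ vanishes on a smooth curve $Y$ of class $c_2(E)+kH\cdot\Lambda+k^2H^2$. By adjunction $(K_X+\Lambda+2kH)\cdot Y=\deg\omega_Y$, which is even.
\end{proof}

The next lemma follows Kleiman's method for smoothing cycles \cite{Kle}.

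\begin{lem}\label{lem:curves}
Let $\gamma$ be algebraic and let $Y\subseteq X$ be closed of dimension at most one. There is a smooth irreducible curve, disjoint from $Y$, whose class is $\gamma+2nH^2$ for some $n\in\Z$.
\end{lem}

\begin{proof}
Write $\gamma=\sum n_j[\Gamma_j]$. The class $x=-\sum n_j[\cO_{\Gamma_j}]\in K_0(X)$ has rank $0$, $c_1=0$ and $c_2=\gamma$, and so do all its twists. Every bundle is a quotient of some $\cO_X(-2k)^{\oplus r}$, so we can write $x=[V]-r[\cO_X(-2k)]$ with $V$ a bundle of rank $r\geq2$. For $l$ large, $V(2l)$ is ample and globally generated, and
$$
c_2(V(2l))=\gamma+2r(r-1)(l-k)^2H^2.
$$
The locus where $r-1$ general sections are dependent is a smooth curve of this class, and it avoids $Y$. By \cite{FL}, a degeneracy locus of positive expected dimension is nonempty and connected when the bundle of homomorphisms is ample. So this curve is irreducible.
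\end{proof}

\section{A stabilising transformation}\label{sec:transformation}

\subsection{The construction}
We fix an integer $R$, large enough in terms of $X$, $L$, $H$ and $\Lambda$ only. A triple of integers $(\ep,p,q)$ is {\it allowed} if
$$
\ep\in\{0,1\}\qquad\text{and}\qquad R\leq p\leq q/R.
$$
For such a triple, let $\fY_{\ep,p,q}$ be the stack of data $(E,A,N,\sigma)$, where $E\in\fB^{q/R}$, the line bundles $A$ and $N$ satisfy
$$
A\equiv(q-p)H+(1-\ep)\Lambda,\qquad N\equiv-qH+\ep\Lambda,
$$
and
$$
\sigma=(s,f,g):N\longrightarrow B:=E\oplus A\oplus(A^{-1}\otimes\Lambda)
$$
vanishes nowhere. We identify $N$ with its image, and we set
$$
E'=N^\perp/N,\qquad D=B/N^\perp\cong N^{-1}\otimes\Lambda .
$$
This defines two morphisms $\pr,\rho:\fY_{\ep,p,q}\to\fB$, which send $(E,A,N,\sigma)$ to $E$ and $E'$ respectively. The components $f$ and $g$ are sections of line bundles
$$
T\equiv(2q-p)H+(1-2\ep)\Lambda\qquad\text{and}\qquad S\equiv pH .
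$$

Note that $q\geq R^2$. For $R$ large, Lemma \ref{lem:acyclic} therefore applies to both $E$ and $\cO_X$, with any twist $j\geq q/2$. Moreover $pH$ is very ample, $T$ is ample, and $S$ is globally generated with no higher cohomology. Together with Kodaira vanishing, this gives
\begin{equation}\label{eq:vanishing}
H^i(B\otimes D^{-1}\otimes\alpha(-k))=0\qquad\text{for } i\leq2,\ k\geq0,\ \alpha\in\Pic^0(X),
\end{equation}
since $B\otimes D^{-1}=(E\otimes D^{-1})\oplus S^{-1}\oplus T^{-1}$.

\begin{prop}\label{prop:smooth}
The morphisms $\pr$ and $\rho$ are smooth.
\end{prop}

\begin{proof}
The bundle $B\otimes N^{-1}=(E\otimes N^{-1})\oplus T\oplus S$ has no higher cohomology. So $\fY_{\ep,p,q}$ is open in a vector bundle over an open substack of $\fB\times\fP\times\fP$, and $\pr$ is smooth.

The morphism $\rho$ factors as $\fY_{\ep,p,q}\to\fT\to\fB$. The first arrow is the restriction to an open substack of a base change of $\Sigma$. It is smooth by Lemma \ref{lem:smooth}(1), whose hypotheses hold by Lemma \ref{lem:acyclic} because $q-p\geq q/2$. The second arrow is smooth at $(B,N)$ by Lemma \ref{lem:smooth}(2) and \eqref{eq:vanishing}.
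\end{proof}

\begin{lem}\label{lem:chern}
The bundle $E'$ is $4q$-acyclic, and
\begin{equation}\label{eq:chern}
c_2(E')=c_2(E)+p(2q-p)H^2+(1-2\ep)\,p\,H\cdot\Lambda .
\end{equation}
\end{lem}

\begin{proof}
The bundle $B$ has a filtration with quotients $N$, $E'$ and $D$. Computing $c_2(B)$ in two ways gives
$$
c_2(E')-c_2(E)=A\cdot(\Lambda-A)-N\cdot(\Lambda-N)=(\Lambda-A-N)\cdot(A-N)=S\cdot T,
$$
which is \eqref{eq:chern}. The Koszul complex of the surjection $B\to D$ yields a resolution
$$
0\to\wedge^4B\otimes D^{-3}\to\wedge^3B\otimes D^{-2}\to\wedge^2B\otimes D^{-1}\to N^\perp\to0 .
$$
Its terms, and $N$ as well, are sums of bundles $G\otimes P(k)$ with $G\in\{\cO_X,E\}$, with $P$ as in Lemma \ref{lem:acyclic}, and with $k\geq-3q$. They are therefore $4q$-acyclic. Hence so are $N^\perp$ and $E'=N^\perp/N$.
\end{proof}

\subsection{Recovering the original bundle}

\begin{prop}\label{prop:recover}
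Let $y_1\in\fY_{\ep,p_1,q_1}$ and $y_2\in\fY_{\ep,p_2,q_2}$ be points with $\rho(y_1)\cong\rho(y_2)$. Then $\pr(y_1)\cong\pr(y_2)$.
\end{prop}

\begin{proof}
Consider any point of $\fY_{\ep,p,q}$, and let $G=D^{-1}\otimes\alpha(-k)$ with $k\geq0$ and $\alpha\in\Pic^0(X)$. We have $H^1(N\otimes G)=H^2(N\otimes G)=0$ by Lemma \ref{lem:acyclic}. With \eqref{eq:vanishing}, we obtain isomorphisms
\begin{equation}\label{eq:h1}
H^0(\alpha(-k))\xrightarrow{\ \sim\ }H^1(N^\perp\otimes G)\xrightarrow{\ \sim\ }H^1(E'\otimes G).
\end{equation}
So $q$ is the largest $j$ for which $H^1(E'\otimes\Lambda^{\ep-1}(-j)\otimes\alpha)\neq0$ for some $\alpha$. For $j=q$ exactly one $\alpha$ has this property, and it determines $D$. Thus $E'$ and $\ep$ determine $q$, $D$ and $N$.

By \eqref{eq:h1}, the space $\Ext^1(D,E')$ has dimension one and is spanned by the class of
$$
0\to E'\to B/N\to D\to0.
$$
This determines $B/N$ up to isomorphism. Next, $\Ext^1(D,N)=0$, and $\Ext^1(E',N)\cong H^1(E'\otimes D^{-1})$ has dimension one. So $\dim\Ext^1(B/N,N)\leq1$. The extension $0\to N\to B\to B/N\to0$ does not split, since $\Hom(B,N)=H^0(B\otimes D^{-1})=0$. Hence the bundle $B$ is determined as well.

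With the obvious notation, we get $q_1=q_2$ and
$$
E_1\oplus A_1\oplus(A_1^{-1}\otimes\Lambda)\cong E_2\oplus A_2\oplus(A_2^{-1}\otimes\Lambda).
$$
By Lemma \ref{lem:acyclic}, $A_1$ has no nonzero map to $E_2$ or to $A_2^{-1}\otimes\Lambda$. The Krull--Schmidt theorem \cite{Ati} gives $A_1\cong A_2$, and then $E_1\cong E_2$.
\end{proof}

\subsection{Stability of the transformed bundle}

\begin{prop}\label{prop:stable}
Let $(\ep,p,q)$ be allowed and let $E\in\fB^{q/R}$. Assume that either $E$ is $L$-stable, or $E$ is $m$-acyclic for some $m\leq p/R$. Then there is a point of $\fY_{\ep,p,q}$ over $E$ for which $E'$ is $L$-stable.
\end{prop}

\begin{proof}
Choose $A$ and $N$ such that $S=\cO_X(p)$. First take $g$ defining a smooth irreducible surface $Y$. Since $E\otimes N^{-1}$ is globally generated, we can then take $s$ with only finitely many zeros on $Y$. Finally take $f$ nonzero at those points. Then $\sigma=(s,f,g)$ vanishes nowhere, and
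$$
N^\perp=\{(e,u,v):\ e\wedge s+ug-vf=0\}.
$$
The map $(e,u,v)\mapsto ge-vs$ kills $\sigma$, so it induces
$$
\varphi:E'\longrightarrow E(Y).
$$
Off $Y$, every local section of $E'$ has a unique representative with $v=0$, and $u$ is then determined by $e$. So $\varphi$ is injective.

Let $F\subseteq E'$ be invertible. Let $F_0\subseteq E$ be the saturated rank one subsheaf such that $\varphi(F)\subseteq F_0(Y)$. It is reflexive, hence invertible, and $F\cong F_0(Y-\Gamma)$ for an effective divisor $\Gamma$. We work in the local ring at the generic point of $Y$, which has uniformiser $g$. There $F_0$ is a direct summand of $E$, and we choose a generator $w$ of it.

{\it Case 1: $s\wedge w$ is a unit.} Let $(e,u,v)$ represent a generator of $F$. From $(ge-vs)\wedge w=0$ we see that $g$ divides $v$. After subtracting a multiple of $\sigma$, we may assume that $v=0$. Then $e=\lambda w$ for some $\lambda$, and the equation $e\wedge s+ug=0$ shows that $g$ divides $\lambda$. So the image $ge$ is divisible by $g^2$, that is $\Gamma\geq2Y$. Therefore
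$$
F\cdot L^2\leq F_0\cdot L^2-p\,H\cdot L^2 .
$$
If $E$ is $L$-stable, this is less than $\frac12\Lambda\cdot L^2$. If $E$ is $m$-acyclic with $p\geq Rm$, then \eqref{eq:effective} bounds it by $(m+1+m_0-Rm)H\cdot L^2$. This is again less than $\frac12\Lambda\cdot L^2$, for $R$ large.

{\it Case 2: $g$ divides $s\wedge w$.} The cokernel of $s:N_{|Y}\to E_{|Y}$ is torsion-free, because $s$ has finitely many zeros on $Y$. The nonzero map $F_{0|Y}\to E_{|Y}$ lands generically in $N_{|Y}$, so it factors through $N_{|Y}$. As $Y\in|pH|$, we get $F_0\cdot H^2\leq N\cdot H^2$.

Fix $\theta>0$ such that $L-\sqrt\theta H$ is nef. Every effective divisor $\Gamma'$ then satisfies $\Gamma'\cdot L^2\geq\theta\,\Gamma'\cdot H^2$. We apply this to $m'H-F_0$, where $m'=\lceil q/R\rceil+m_0$, and obtain
$$
F_0\cdot L^2\leq m'H\cdot L^2+\theta\,N\cdot H^2 .
$$
Hence
$$
F\cdot L^2\leq F_0\cdot L^2+p\,H\cdot L^2\leq\Big(\frac{2q}{R}+1+m_0\Big)H\cdot L^2-\theta qH^3+\theta\,|\Lambda\cdot H^2| .
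$$
For $R$ large the term $-\theta qH^3$ dominates. Since $q\geq R^2$, the right hand side is less than $\frac12\Lambda\cdot L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:singularities}]
Take $m$ such that $E$ is $m$-acyclic, then $p\geq Rm$ and $q\geq Rp$. By Proposition \ref{prop:stable}, there is $y\in\fY_{0,p,q}$ over $E$ with $\rho(y)$ stable. Both $\pr$ and $\rho$ are smooth at $y$.
\end{proof}

\subsection{Prescribing the second Chern class}
One transformation changes $c_2$ by a multiple of $H^2$ and a multiple of $H\cdot\Lambda$. We combine two of them, with opposite values of $\ep$, in order to control both coefficients.

\begin{prop}\label{prop:transfer}
There is a constant $R'$ with the following property. Let $b\geq1$ and $u\geq R'b^2$ be integers, and let $\beta\in H^4(X,\Z)$. To every nonempty open substack $\cV\subseteq\fB^{5b}$ on which $c_2=\beta+bH\cdot(\Lambda-bH)$, one can attach a nonempty open subset
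$$
\cU(\cV,b,u)\subseteq M_L(\Lambda,\beta+2uH^2)
$$
in such a way that:
\begin{enumerate}
\item if $\cV$ is smooth, then so is $\cU(\cV,b,u)$;
\item if $\cV\cap\cW=\emptyset$, then $\cU(\cV,b,u)$ and $\cU(\cW,b',u')$ have no bundle in common.
\end{enumerate}
\end{prop}

\begin{proof}
Set $p_1=5Rb+1$ and $p_2=p_1+b$. These integers are coprime, so we can solve
\begin{equation}\label{eq:diophantine}
p_1q_1+p_2q_2=u+b^2+bp_1+p_1^2
\end{equation}
in integers with $Rp_1\leq q_1<Rp_1+p_2$. The numbers $p_1$, $p_2$ and $q_1$ are bounded by constant multiples of $b$. So if $R'$ is large enough, then $q_2\geq4Rq_1$, and in particular $q_2\geq Rp_2$. The triples $(0,p_1,q_1)$ and $(1,p_2,q_2)$ are allowed. We denote by $\pr_i$ and $\rho_i$ the corresponding morphisms, and set
$$
\cV'=\rho_1(\pr_1^{-1}\cV),\qquad\cV''=\rho_2(\pr_2^{-1}\cV').
$$
Smooth morphisms are open, so $\cV'$ and $\cV''$ are open. We have $\cV\subseteq\fB^{q_1/R}$, and $\cV'\subseteq\fB^{4q_1}\subseteq\fB^{q_2/R}$ by Lemma \ref{lem:chern}. As $5b\leq p_1/R$, Proposition \ref{prop:stable} gives an $L$-stable bundle in $\cV'$. A second application gives one in $\cV''$.

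By \eqref{eq:chern} and \eqref{eq:diophantine}, the second Chern class on $\cV''$ is
$$
\beta+(b+p_1-p_2)H\cdot\Lambda+\big(2p_1q_1+2p_2q_2-b^2-p_1^2-p_2^2\big)H^2=\beta+2uH^2 .
$$
We let $\cU(\cV,b,u)$ be the image in the moduli scheme of the stable locus of $\cV''$. Then (1) follows from Proposition \ref{prop:smooth}, and (2) from Proposition \ref{prop:recover} applied twice.
\end{proof}

Two disjoint open subsets cannot meet the same irreducible component. So $k$ pairwise disjoint nonempty open subsets of a scheme give at least $k$ irreducible components.

\begin{proof}[Proof of Theorem \ref{theo:smooth}]
There is $b_0$ such that for all $b\geq b_0$, the bundle $\cO_X(b)\oplus\Lambda(-b)$ is $5b$-acyclic and satisfies the hypothesis of Lemma \ref{lem:smooth}(3). We may also assume that the classes $bH\cdot(\Lambda-bH)$, for $b\geq b_0$, are pairwise distinct. Let $\cV_b$ be the smooth locus of the part of $\fB^{5b}$ where $c_2=bH\cdot(\Lambda-bH)$. The $\cV_b$ are open, nonempty and pairwise disjoint. For $b_0\leq b\leq\sqrt{t/R'}$, the sets $\cU(\cV_b,b,t)$ are then pairwise disjoint, nonempty and smooth open subsets of $M_L(\Lambda,2tH^2)$.
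\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to find many irreducible components of $\fB^{5b}$ with the same second Chern class. We will index them by partitions.

\subsection{Unstable bundles from multiple curves}
Fix an admissible class $\gamma$. By Lemma \ref{lem:curves}, there are disjoint smooth irreducible curves $C_0$ and $C_1$ whose classes are $\gamma$ and $-\gamma$ up to even multiples of $H^2$. In particular, $(K_X+\Lambda)\cdot C_0$ is even. We also fix $p_0$ such that $p_0H$ is very ample.

Let $\lambda=(\lambda_2,\ldots,\lambda_r)$ be a partition of an integer $d\geq1$. For $2\leq i\leq r$, let $C_i$ be the intersection of general members of $|p_0H|$ and $|\lambda_ip_0H|$. The curves $C_0,\ldots,C_r$ are smooth, irreducible and pairwise disjoint. We denote their union by $C$, and assign to them the multiplicities
$$
\nu_0=3,\qquad\nu_i=2\quad(i\geq1).
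$$
There is an integer $n_0$, independent of $\lambda$ and $d$, such that
\begin{equation}\label{eq:class}
\sum_i\nu_i[C_i]=\gamma+2(n_0+p_0^2d)H^2 .
\end{equation}

Below, the constants implicit in $O(d)$ depend only on $X$, $H$, $\Lambda$, $C_0$, $C_1$ and $p_0$. The ideal $I_C$ is the product of the ideals $I_{C_i}$, so $I_C(e)$ is globally generated for some positive integer $e=O(d)$. We set
$$
b=R''d,
$$
where $R''$ is an integer, large enough in terms of the same data. Thus $b$ exceeds each quantity $O(d)$ that occurs.

\begin{prop}\label{prop:seed}
There are a local complete intersection curve $Z$ with cycle $\sum\nu_iC_i$, and a $5b$-acyclic bundle $E_\lambda\in\fB$, which fit in an exact sequence
\begin{equation}\label{eq:seed}
0\to\cO_X(b)\to E_\lambda\to I_Z\otimes\Lambda(-b)\to0 .
\end{equation}
\end{prop}

\begin{proof}
Set $G=\Lambda(-2b)$. We construct $Z$ near each $C_i$ separately, following \cite{Fer,BF}. Let $I$ be the ideal of $C_i$, $\cN$ its normal bundle, $\delta=H\cdot C_i$ and $\nu=\nu_i$. As $\cN^\vee(e)$ is globally generated, $\deg\cN\leq2e\delta$. By adjunction, both $\deg\cN$ and the genus of $C_i$ are $O(d)\delta$. Choose a line bundle $\cL$ on $C_i$ with
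$$
\cL^{\nu-1}\cong\det\cN\otimes G^{-1} .
$$
For $\nu=3$ this is possible, because the degree of the right hand side is congruent to $(K_X+\Lambda)\cdot C_0$ modulo $2$. We have
\begin{equation}\label{eq:degree}
(b-O(d))\,\delta\leq\deg\cL\leq(2b+O(d))\,\delta .
\end{equation}
It follows that $H^1$ vanishes for $\cL$, $\cL^2$ and $\det\cN\otimes\cL^3$, and that
$$
\cN\otimes\cL=\cN^\vee(e)\otimes\big(\det\cN\otimes\cL(-e)\big)
$$
is globally generated. A general section of this rank two bundle vanishes nowhere. It gives a surjection $\cN^\vee\to\cL$, with kernel $\cM\cong\det\cN^\vee\otimes\cL^{-1}$.

Let $I_2$ be the kernel of $I\to\cL$. In suitable local coordinates, $I=(x,y)$ and $I_2=(x^2,y)$. There is an exact sequence
$$
0\to\cL^2\to I_2/II_2\to\cM\to0,
$$
which splits since $H^1(\cM^{-1}\otimes\cL^2)=H^1(\det\cN\otimes\cL^3)=0$. Choose a retraction onto $\cL^2$, and let $I_3$ be the kernel of the induced map $I_2\to\cL^2$. After a change of the coordinate $y$, we have $I_3=(x^3,y)$ locally. Near $C_i$ we define $Z$ by $I_\nu=(x^\nu,y)$.

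The bundle $I_\nu/II_\nu$ is an extension of $\cM$ by $\cL^\nu$, the latter being generated by $x^\nu$. Hence
$$
\det\cN_Z\,|_{C_i}\cong\det\cN\otimes\cL^{1-\nu}\cong G_{|C_i}.
$$
The ideal of $C_i$ in $Z$ is filtered by $\cL,\ldots,\cL^{\nu-1}$, which have no $H^1$. So a line bundle on this component of $Z$ is determined by its restriction to $C_i$, and $\det\cN_Z\cong G_{|Z}$. As $H^2(G^{-1})=0$, Theorem \ref{theo:serre} applies. Twisting the resulting bundle by $\cO_X(b)$ gives \eqref{eq:seed}.

To prove that $E_\lambda$ is $5b$-acyclic, it suffices to show that $I_Z\otimes P$ has no higher cohomology when $P\equiv\Lambda+jH$ with $j\geq4b$. We have $I_C^3\subseteq I_Z$, and we treat $I_C^3$ and $I_Z/I_C^3$ in turn.

For $I_C^3$ we argue as in \cite{BEL}. Let $\pi:\widetilde X\to X$ be the blow-up of $C$, with exceptional divisor $\Delta$. The divisor $e\pi^*H-\Delta$ is nef and $P-K_X-4eH$ is ample. So Kawamata--Viehweg vanishing gives, for $i>0$,
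$$
H^i(I_C^3\otimes P)=H^i\big(\widetilde X,\,K_{\widetilde X}+\pi^*(P-K_X)-4\Delta\big)=0 .
$$

Along $C_i$, the sheaf $I_Z/I_C^3$ is an extension of $\cM$ by $S^2\cN^\vee$ if $\nu=2$, and by $\cM\otimes\cN^\vee$ if $\nu=3$. By \eqref{eq:degree}, each of these bundles is the tensor product of a globally generated bundle with a line bundle of degree at least $-(2b+O(d))\delta$. After twisting by $P$, this line bundle has degree at least $(2b-O(d))\delta$, which exceeds $\deg\omega_{C_i}$. Hence $H^1((I_Z/I_C^3)\otimes P)=0$, and this ends the proof.
\end{proof}

\subsection{Separating the components}
Let $E$ be a rank two bundle which is not $H$-semistable, defined over an algebraically closed extension of $\C$. It has a unique saturated invertible subsheaf $F$ with $F\cdot H^2>\frac12c_1(E)\cdot H^2$. The map $F\to E$ vanishes on a local complete intersection curve $Z(E)$, possibly empty. We call {\it type} of $E$ the multiset of the $H$-degrees of the connected components of $Z(E)$. It is invariant under field extension. The type of $E_\lambda$ is $\{\nu_i\,H\cdot C_i\}_i$, and it determines $\lambda$.

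\begin{prop}\label{prop:type}
Let $\cE$ be a family in $\fB$ over a discrete valuation ring containing $\C$. Assume that its special fibre is $E_\lambda$, up to field extension. Then its geometric generic fibre $E_\eta$ is not $H$-semistable, and has the same type as $E_\lambda$.
\end{prop}

\begin{proof}
Set $\xi_0=2bH-\Lambda$. Since $H\cdot Z=O(d)$, both fibres satisfy
$$
(4c_2-\Lambda^2)\cdot H=4H\cdot Z-\xi_0^2\cdot H<0 .
$$
By Bogomolov's inequality, $E_\eta$ is not $H$-semistable. Let $F\subseteq E_\eta$ be its destabilising subsheaf and set $\xi=2F-\Lambda$, so that $\xi\cdot H^2>0$. The same number $(4c_2-\Lambda^2)\cdot H$ equals $4H\cdot Z(E_\eta)-\xi^2\cdot H$. Hence $\xi^2\cdot H\geq\xi_0^2\cdot H-4H\cdot Z$.

The difference $(\xi_0\cdot H^2)^2-H^3\,(\xi_0^2\cdot H)$ does not depend on $b$. So the Hodge index theorem gives
$$
(\xi\cdot H^2)^2\geq H^3\,(\xi^2\cdot H)\geq(\xi_0\cdot H^2)^2-O(d)>(\xi_0\cdot H^2-1)^2 .
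$$
These intersection numbers are integers. Therefore $\xi\cdot H^2\geq\xi_0\cdot H^2$, that is $F\cdot H^2\geq bH^3$.

After extending the valuation ring, we may assume that $F$ and the irreducible components of $Z(E_\eta)$ are defined over its fraction field. The total space of the family is regular, so $F$ extends to a saturated invertible subsheaf $\cF\subseteq\cE$. On the special fibre we get a nonzero map $\cF_0\to E_\lambda$ with $\cF_0\cdot H^2\geq bH^3$. In \eqref{eq:seed}, it maps to zero in $I_Z\otimes\Lambda(-b)$ for degree reasons, and it is then an isomorphism onto $\cO_X(b)$. Thus the zero scheme of $\cF\to\cE$ has special fibre $Z$, which has codimension two in $X$. This zero scheme is therefore flat over the base, and the cycle of $Z(E_\eta)$ specialises to $\sum\nu_iC_i$.

Let $W$ be a connected component of $Z(E_\eta)$. Its closure has a connected special fibre. So its cycle specialises to $k_WC_i$, for some index $i$ and some $k_W\geq1$. For a given $i$, the integers $k_W$ add up to $\nu_i$.

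We claim that $k_W\neq1$. Otherwise $W$ is irreducible and generically reduced. Being a local complete intersection, it is then integral, so $\deg\omega_W\geq-2$. But adjunction gives
$$
\deg\omega_W=(K_X+\Lambda-2F)\cdot W=(K_X+\Lambda-2bH)\cdot C_i<-2,
$$
a contradiction. As $\nu_i\leq3$, it follows that exactly one $W$ specialises to each $C_i$. Its degree is $\nu_i\,H\cdot C_i$, so the two types agree.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Point (i) is Lemma \ref{lem:parity}. Admissibility is unchanged by adding $2H^2$. By considering $\gamma$ and $\gamma+H^2$ separately, we reduce (ii) to the case of the classes $\gamma+2tH^2$ with $\gamma$ admissible.

Let $d\geq1$ and $b=R''d$. For each partition $\lambda$ of $d$, choose an irreducible component of $\fB^{5b}$ containing $E_\lambda$. In a smooth chart, the specialisation from its generic point to $E_\lambda$ is realised over a discrete valuation ring. By Proposition \ref{prop:type}, this generic point has the type of $E_\lambda$. So different partitions give different components. Removing from each one all the other irreducible components of $\fB^{5b}$, we obtain pairwise disjoint nonempty open substacks $\cV_\lambda\subseteq\fB^{5b}$. By \eqref{eq:class} and \eqref{eq:seed}, on all of them
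$$
c_2=\gamma+2(n_0+p_0^2d)H^2+bH\cdot(\Lambda-bH).
$$

Given a large $t$, take $d=\lfloor\kappa_0\sqrt t\rfloor$ and $u=t-n_0-p_0^2d$. If the constant $\kappa_0>0$ is small enough, then $u\geq R'b^2$. By Proposition \ref{prop:transfer}, the sets $\cU(\cV_\lambda,b,u)$ are pairwise disjoint nonempty open subsets of $M_L(\Lambda,\gamma+2tH^2)$. This scheme therefore has at least as many irreducible components as there are partitions of $d$. By the Hardy--Ramanujan estimate, that number exceeds $\exp(\sqrt d)$ for large $d$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
The degrees $\gamma\cdot L$ of admissible classes form a subgroup of $\Z$ containing $2L^3$. Choose one admissible class for each of the finitely many residues modulo $2L^3$ that occur, and apply Theorem \ref{theo:main} to these classes with $H=L$. The scheme $M_L(\Lambda,\gamma')$ is open and closed in the moduli scheme of bundles with $c_2\cdot L=\gamma'\cdot L$, so the bound carries over.
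\end{proof}

\subsection{Examples}

\begin{example}
Let $X=\P^1\times\P^2$, $\Lambda=\cO(1,0)$ and $L=H=\cO(1,1)$. No bundle $\Lambda\otimes P^2$, with $P\in\Pic(X)$, is proportional to $L$, so the hypothesis of \cite{BMR} fails even after twisting. Here $K_X+\Lambda=\cO(-1,-3)$, so a class is admissible exactly when its $H$-degree is even. Corollary \ref{cor:degree} gives at least $\exp(\kappa d^{1/4})$ components in every large even degree $d$. In odd degree there is no bundle.
\end{example}

\begin{example}
Assume that $K_X$ and $\Lambda$ are trivial, as for bundles of trivial determinant on an abelian or a Calabi--Yau threefold. Then every algebraic class is admissible. So for every algebraic $\gamma$, every polarisation $L$ and all large $t$, the scheme $M_L(\cO_X,\gamma+tH^2)$ has at least $\exp(\kappa t^{1/4})$ irreducible components.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arr}
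E.~Arrondo, \emph{A home-made Hartshorne--Serre correspondence}, Rev. Mat. Complut. \textbf{20} (2007), 423--443.

\bibitem{Ati}
M.~F. Atiyah, \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France \textbf{84} (1956), 307--317.

\bibitem{Bal}
E.~Ballico, \emph{Rank 2 vector bundles on higher dimensional projective manifolds}, Pacific J. Math. \textbf{183} (1998), 21--24.

\bibitem{BMR}
E.~Ballico and R.~M. Mir\'o-Roig, \emph{A lower bound for the number of components of the moduli schemes of stable rank 2 vector bundles on projective 3-folds}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2557--2560.

\bibitem{BF}
C.~B\u{a}nic\u{a} and O.~Forster, \emph{Multiplicity structures on space curves}, Contemp. Math. \textbf{58} (1986), 47--64.

\bibitem{BP}
C.~B\u{a}nic\u{a} and M.~Putinar, \emph{On complex vector bundles on projective threefolds}, Invent. Math. \textbf{88} (1987), 427--438.

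\bibitem{BEL}
A.~Bertram, L.~Ein and R.~Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

\bibitem{CHK}
I.~Coskun, J.~Huizenga and J.~Kopper, \emph{Disconnected moduli spaces of stable bundles on surfaces}, arXiv:2105.04997.

\bibitem{CMR}
L.~Costa and R.~M. Mir\'o-Roig, \emph{Moduli spaces of vector bundles on higher-dimensional varieties}, Michigan Math. J. \textbf{49} (2001), 605--620.

\bibitem{Ein}
L.~Ein, \emph{Generalized null correlation bundles}, Nagoya Math. J. \textbf{111} (1988), 13--24.

\bibitem{Fer}
D.~Ferrand, \emph{Courbes gauches et fibr\'es de rang 2}, C. R. Acad. Sci. Paris \textbf{281} (1975), 345--347.

\bibitem{FL}
W.~Fulton and R.~Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981), 271--283.

\bibitem{GL}
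D.~Gieseker and J.~Li, \emph{Irreducibility of moduli of rank-2 vector bundles on algebraic surfaces}, J. Differential Geom. \textbf{40} (1994), 23--104.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Kle}
S.~L. Kleiman, \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES \textbf{36} (1969), 281--297.

\bibitem{OG}
K.~G. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996), 141--207.

\bibitem{TTV}
A.~Tikhomirov, S.~Tikhomirov and D.~Vasiliev, \emph{Construction of stable rank 2 vector bundles on $\P^3$ via symplectic bundles}, arXiv:1804.07984.

\bibitem{Vak}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

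\end{thebibliography}

\end{document}
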